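\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[The exact Korenblum constant of weighted Bergman spaces]
{Symmetric extremal pairs and the exact Korenblum constant of weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Korenblum's constant of the weighted Bergman space $A^2_\alpha$ is the supremum
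of the radii $c$ for which $\abs f\le\abs g$ on $c<\abs z<1$ forces
$\norm f\le\norm g$. For every $\alpha$, only bounds have been known. We determine
the constant exactly for all sufficiently large $\alpha$, and we find all extremal
pairs. The constant is the first radius at which one of a sequence of explicit
Jacobi matrices loses positivity, and the extremal pairs have a rotational
symmetry of order $(e+o(1))\sqrt\alpha$. For $\alpha=0$ the same formula returns
Wang's upper bound $0.6778994\ldots$. We conjecture that this is the classical
constant, and prove that it is sharp for pairs with the symmetry of Wang's
example.
\end{abstract}
\maketitle

\section{Introduction}
Write $\D$ for the unit disk and $dA$ for area measure divided by $\pi$. For
$\alpha>-1$, the weighted Bergman space $A^2_\alpha$ is formed by the holomorphic
functions $f=\sum f_kz^k$ on $\D$ with
\[
 \norm f^2=\int_\D\abs f^2\,d\mu=\sum_{k\ge0}m_k\abs{f_k}^2<\infty,
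\]
where
\[
 d\mu=(\alpha+1)(1-\abs z^2)^\alpha\,dA,\qquad
 m_k=\frac{k!\,\Gamma(\alpha+2)}{\Gamma(k+\alpha+2)}.
\]
A radius $c\in(0,1)$ is \emph{admissible} if $\norm f\le\norm g$ for all
$f,g\in A^2_\alpha$ such that
\begin{equation}\label{eq:dom}
 \abs{f(z)}\le\abs{g(z)}\qquad\text{for $c<\abs z<1$.}
\end{equation}
Korenblum's maximum principle says that admissible radii exist. Their supremum
$K_\alpha$ is Korenblum's constant of $A^2_\alpha$.

A constant function and the function $z$ show that
$K_\alpha\le\sqrt{m_1}=(\alpha+2)^{-1/2}$. This bound is never sharp. Adding a term
$z^n$ to $f$ costs about $c^n$ on the inner circle, but it gains $m_n$ in the
norm, and $m_n$ decays only like a power of $n$. An exact answer has to balance
these two effects, and it has to exclude all other ways of exploiting them.

For $\alpha=0$ the principle goes back to a conjecture of Korenblum~\cite{Ko},
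which Hayman~\cite{Ha} settled. The weighted case is covered by work of
Karapetrovi\'c~\cite{Ka} and of Efraimidis, Llinares and Vukoti\'c~\cite{ELV}.
Successive lower bounds for $K_0$ are due to Hinkkanen~\cite{Hi},
Schuster~\cite{Sc}, Wang~\cite{Wa25} and Wikstr\"om~\cite{Wi1,Wi3}, and the
present state is
\[
 0.52755\le K_0<0.6778995
\]
by \cite{Wi3} and \cite{Wa08}. Wee and Le~\cite{WL} gave upper bounds in weighted
spaces, and Chakraborty and Solynin~\cite{CS} studied related extremal problems.
The only exact values we know of are those of Wikstr\"om~\cite{Wi2} for Fock-type
spaces of entire functions. In that setting there is no outer circle, and the
pair formed by a constant and $z$ is extremal. To our knowledge, the constant has
not been determined for any Bergman space of the disk.

We determine it for all large $\alpha$. The answer comes from the pairs
\begin{equation}\label{eq:wang}
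 f(z)=(a+z^n)\,h(z^n),\qquad g(z)=z\,(1+az^n)\,h(z^n),
\end{equation}
where $n\ge3$ and $0\le a<1$. Such pairs were introduced by
Wang~\cite{Wa04,Wa08} for $\alpha=0$. They satisfy~\eqref{eq:dom} when
\[
 a\le\varphi_n(c):=\frac{c-c^n}{1-c^{n+1}},
\]
and $\norm g^2-\norm f^2$ is the tridiagonal form
\[
 J_{n,a}(h)=\sum_{j\ge0}\Bigl(m_{nj+1}\abs{h_j+ah_{j-1}}^2
 -m_{nj}\abs{ah_j+h_{j-1}}^2\Bigr),\qquad h_{-1}=0.
\]
Let $a_n$ be the largest $a$ for which $J_{n,a}(h)\ge0$ for every polynomial $h$.
Let $\kappa_n=\kappa_n(\alpha)$ be the solution in $[0,1)$ of $\varphi_n(c)=a_n$,
with $\kappa_n=1$ if there is none.

\begin{theorem}\label{thm:main}
There is a number $\alpha_0$ such that, for every $\alpha\ge\alpha_0$,
\begin{equation}\label{eq:formula}
 K_\alpha=\min_{n\ge3}\kappa_n(\alpha),
\end{equation}
and the radius $K_\alpha$ is admissible.
\end{theorem}

\subsection*{The extremal pairs}

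Two pairs are called \emph{equivalent} if one is obtained from the other by a
rotation of the variable, a common non-zero constant factor, and a linear map of
$(f,g)$ that preserves $\abs g^2-\abs f^2$. These operations affect neither
\eqref{eq:dom} nor the sign of $\norm g-\norm f$.

\begin{theorem}\label{thm:extremal}
Let $\alpha\ge\alpha_0$, and let $f,g\in A^2_\alpha$ satisfy~\eqref{eq:dom} with
$c=K_\alpha$. Then $\norm f=\norm g$ if and only if either $f$ is a unimodular
multiple of $g$, or $(f,g)$ is equivalent to a pair~\eqref{eq:wang} with
$\kappa_n=K_\alpha$, $a=a_n$, $h\not\equiv0$ and $J_{n,a}(h)=0$. Pairs of the second
kind exist. As $\alpha\to\infty$, they have $n=(e+o(1))\sqrt\alpha$, and
\[
 K_\alpha^2=\frac1{\alpha+2}
 -\exp\Bigl(-\bigl(\tfrac e2+o(1)\bigr)\sqrt\alpha\,\log\alpha\Bigr).
\]
\end{theorem}

Thus the extremal pairs keep only a finite part of the rotational symmetry of the
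problem, and the order of this symmetry jumps infinitely often as $\alpha$ grows.

The proof has three steps. First, a pair that comes from a counterexample is
reduced to one in which $f/g$ has a single pole, at the origin. Then $zf/g$ is a
self-map of $\D$, and one step of Schur's algorithm turns it into a self-map $I$
with $I(0)=0$. Second, $I$ is shown to be close to a monomial $z^n$. Third, the
hypothesis is tested near the $n$ points $ce^{2\pi il/n}$. This yields an exact
inequality in which every deviation from $z^n$ appears with a positive sign.

\subsection*{The unweighted space}

For $\alpha=0$ the numbers $\kappa_n$ are algebraic, and the right-hand side
of~\eqref{eq:formula} is precisely Wang's bound.

\begin{theorem}\label{thm:classical}
Let $\alpha=0$, and let $c_*=0.6778994\ldots$ be the root in $(0,1)$ of
$2c^{11}-3c^{10}+3c-2$. Then $\min_n\kappa_n=\kappa_{10}=c_*$. Moreover, if
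$n\ge10$ and the functions $f=\phi(z^n)$ and $g=z\psi(z^n)$ in $A^2_0$
satisfy~\eqref{eq:dom} with $c=c_*$, then $\norm f\le\norm g$.
\end{theorem}

We conjecture that~\eqref{eq:formula} holds for all $\alpha\ge0$, and in particular
that $K_0=c_*$.

\subsection*{The scope of the results}

We do not prove this conjecture, and we do not improve the unconditional bounds
for $K_0$ quoted above. The estimates behind Theorem~\ref{thm:main} are effective,
but we have not computed a value of $\alpha_0$. The kernel inequalities
of~\cite{Wi3} are not used, and by themselves they cannot give
Theorem~\ref{thm:main} (Remark~\ref{rem:final}).

\subsection*{Organization}
Section~\ref{sec:wang} treats the pairs~\eqref{eq:wang}, and Section~\ref{sec:pole}
contains the reduction to one pole. Section~\ref{sec:form} studies the resulting
quadratic form, and Section~\ref{sec:locate} finds the dominant coefficient of $I$.
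Theorems~\ref{thm:main} and~\ref{thm:extremal} are proved in
Section~\ref{sec:rigid}, and Theorem~\ref{thm:classical} in
Section~\ref{sec:classical}.

\subsection*{Notation}

We put $s=\alpha+2$, $r=s^{-1/2}$, $t=\abs z^2$, $\A_c=\{c<\abs z<1\}$ and
$\kappa=\inf_{n\ge3}\kappa_n$. With $\Delta_k=m_k-m_{k+1}$, we have $m_1=r^2$ and
\begin{equation}\label{eq:moments}
 \frac{m_{k+1}}{m_k}=\frac{k+1}{k+s},\qquad
 \frac{\Delta_{k+1}}{\Delta_k}=\frac{k+1}{k+s+1},\qquad
 \int\frac{t^k\,d\mu}{1-t}=\frac{k+s-1}{s-2}\,m_k,
\end{equation}
the last for $s>2$. If $f$ and $g$ are holomorphic in $\D$ and
satisfy~\eqref{eq:dom}, then
\[
 Q(f,g)=\int_\D\bigl(\abs g^2-\abs f^2\bigr)\,d\mu
\]
is defined in $(-\infty,\infty]$, whether or not their norms are finite. We call
such a pair \emph{critical at $c$} if $f$ and $g$ are linearly independent and
$Q(f,g)\le0$.

In Sections~\ref{sec:pole}--\ref{sec:rigid}, $\alpha$ is large. The letter $C$
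stands for absolute constants. The symbols $o(1)$ and $\sim$ refer to
$\alpha\to\infty$, and they are uniform over all pairs under consideration.

\section{The symmetric pairs}\label{sec:wang}

In this section $\alpha>-1$ is arbitrary. With $c=e^{-L}$,
\[
 \varphi_n(c)=\frac{\sinh((n-1)L/2)}{\sinh((n+1)L/2)},
\]
so $\varphi_n$ increases from $0$ to $(n-1)/(n+1)$ on $(0,1)$. Also
$c-c^n\le\varphi_n(c)\le c$. For a pair~\eqref{eq:wang} we have $\abs{f/g}=1$ on
$\abs z=1$, and
\[
 \abs{f/g}\le\frac{a+c^n}{c(1+ac^n)}\qquad\text{on $\abs z=c$}.
\]
The last quantity is at most $1$ when $a\le\varphi_n(c)$, and then~\eqref{eq:dom}
follows from the maximum principle. Expanding the squares gives
\begin{equation}\label{eq:jacobi}
 J_{n,a}(h)=\sum_{j\ge0}U_j\abs{h_j}^2
 -2\sum_{j\ge1}V_j\Real(h_j\overline{h_{j-1}}),
\end{equation}
where, with $k=nj$,
\[
 U_j=m_{k+1}-m_{k+n}-a^2(m_k-m_{k+n+1}),\qquad V_j=a\Delta_k.
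\]

\begin{lemma}\label{lem:wang}
\textup{(a)} The form $J_{n,a}$ is non-negative exactly when $a\le a_n$. If
$h\not\equiv0$ is holomorphic near $\overline\D$, has non-negative coefficients
and satisfies $J_{n,a}(h)=0$, then $a\ge a_n$.

\textup{(b)} We have $K_\alpha\le\kappa<r$.

\textup{(c)} If $0<c\le\kappa$ and $k\ge3$, then
\begin{equation}\label{eq:upper}
 m_1-c^2\ge(1-c^2)\,m_k-2c^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:jacobi}, $J_{n,a}(h)$ does not increase when each $h_j$ is replaced by
$\abs{h_j}$. For $h\not\equiv0$ with non-negative coefficients, it is a strictly
decreasing function of $a$. Since $J_{n,0}\ge0$, and $J_{n,a}(1)<0$ for $a\ge r$,
this gives~(a).

If $c>\kappa_n$, then $\varphi_n(c)>a_n$, so some pair~\eqref{eq:wang} with
$a=\varphi_n(c)$ has $\norm f>\norm g$. Hence $K_\alpha\le\kappa$. For
$a=\varphi_k(c)$ we have
\[
 J_{k,a}(1)=m_1-a^2-m_k+a^2m_{k+1}\le m_1-c^2+2c^{k+1}-(1-c^2)m_k.
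\]
The left-hand side is non-negative if $c\le\kappa$, which is~(c). For $c=r$ and
large $k$ the right-hand side is negative, because $m_k$ is comparable to
$k^{-\alpha-1}$. Thus $\kappa<r$.
\end{proof}

\section{Reduction to one pole}\label{sec:pole}

The following lemma is Schur's inequality for partial sums, applied at infinity.

\begin{lemma}\label{lem:tail}
Let $\theta$ be holomorphic in $\abs z>\rho$ with $\abs\theta\le1$. Let $F$ and $g$
be holomorphic in a disk $\abs z<R$, where $R>\rho$, and suppose that
$F=(\rho/z)\,\theta g$ for $\rho<\abs z<R$. If $M_k\ge0$ and $M_k\rho^{-2k}$ is
non-decreasing, then
\[
 \sum_{k\ge0}M_k\abs{F_k}^2\le\rho^2\sum_{k\ge1}M_{k-1}\abs{g_k}^2.
\]
\end{lemma}

\begin{proof}
The Laurent series of $\theta/z$ has only negative powers. So the coefficients
$F_k$ with $k\ge j$ do not change if $g$ is replaced by $\sum_{k>j}g_kz^k$.
Parseval's identity on circles shrinking to $\abs z=\rho$ gives
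\[
 \sum_{k\ge j}\abs{F_k}^2\rho^{2k}\le\sum_{k>j}\abs{g_k}^2\rho^{2k}.
\]
Multiply by $M_j\rho^{-2j}-M_{j-1}\rho^{-2j+2}$, with $M_{-1}=0$, and sum over
$j\ge0$.
\end{proof}

\begin{remark}\label{rem:fock}
Let $M_k$ be the moments $\int\abs z^{2k}$ of a radial weight on $\C$, all finite,
and let $\rho^2=M_1/M_0$. If two linearly independent entire functions satisfy
$\abs f\le\abs g$ for $\abs z>\rho$, we may pass to an equivalent pair with
$(f/g)(\infty)=0$. The moments are log-convex, so the lemma gives
$\sum M_k\abs{f_k}^2\le\sum M_k\abs{g_k}^2$. Hence the Korenblum radius of every
radial Fock-type space is $\sqrt{M_1/M_0}$. This was proved in~\cite{Wi2} for a
class of weights that includes the non-increasing ones, and the general case was
left open there.
\end{remark}

We say that a pair is in \emph{normal form at $c$} if
\[
 f=(a+I)\,x,\qquad g=z\,(1+aI)\,x,
\]
where $0<a\le c$, the function $x$ is holomorphic in $\D$ with $x(0)=1$, and
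$I=\sum_{k\ge1}b_kz^k$ is a holomorphic self-map of $\D$ with
\begin{equation}\label{eq:constraint}
 \Real I\le\eps:=\frac{c-a}{1-ac}\qquad\text{for $\abs z\le c$}.
\end{equation}
Carath\'eodory's inequality for functions with positive real part then gives
\begin{equation}\label{eq:cara}
 \abs{b_k}c^k\le2\eps,\qquad k\ge1.
\end{equation}

\begin{proposition}\label{prop:pole}
Let $c\le r$. Every pair that is critical at $c$ is equivalent to a pair in normal
form at $c$ with $a\sim r$. Consequently $c\sim r$, $\eps=o(r)$ and $b_1=o(1)$.
Moreover, $\kappa\sim r$.
\end{proposition}

\begin{proof}
The quotient $\omega=f/g$ is holomorphic and non-constant on $\A_r$, so
$\abs\omega<1$ there. For $\abs\lambda<1$, the map
\begin{equation}\label{eq:boost}
 (f,g)\mapsto(1-\abs\lambda^2)^{-1/2}\,(f-\overline\lambda g,\ g-\lambda f)
\end{equation}
preserves $\abs g^2-\abs f^2$. We use it to arrange that $\omega(\sqrt r)=0$.

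Write $\omega=\omega^++\omega^-$, where $\omega^+$ contains the non-negative powers
of the Laurent series. The coefficients satisfy $\abs{\omega_k}\le1$ and
$\abs{\omega_{-k}}\le r^k$ for $k\ge0$. Evaluation at $\sqrt r$ gives
$\abs{\omega_0}\le2\sqrt r/(1-\sqrt r)$, and so
\[
 \abs{\omega^+}\le\eta:=\frac{3\sqrt r}{1-\sqrt r}\qquad\text{for $\abs z\le\sqrt r$}.
\]
It follows that $\abs{\omega^-}\le1+\eta$ for $r<\abs z\le\sqrt r$. By the maximum
principle and Schwarz's lemma, $\abs{\omega^-}\le(1+\eta)r/\abs z$ for all
$\abs z>r$. The function $F=\omega^-g=f-\omega^+g$ is holomorphic in $\D$, so
Lemma~\ref{lem:tail} applies to $F/(1+\eta)$ with $\rho=r$.

Let $\norm\cdot_*$ and $M_k$ be the norm and the moments for the restriction of
$\mu$ to $\abs z\le\sqrt r$. The remaining mass of $\mu$ is
$(1-r)^{s-1}\le Ce^{-1/r}$. Thus $M_0\sim1$, $M_1\sim r^2$ and $M_2\sim2r^4$, and
log-convexity gives $r^2M_{k-1}\le(\frac12+o(1))M_k$ for $k\ge2$. Normalize
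$\norm g_*=1$. Since $Q(f,g)\le0$ and $\abs f\le\abs g$ for $\abs z>\sqrt r$, we
have $\norm f_*\ge1$. Also $\norm{f-F}_*\le\eta$. Lemma~\ref{lem:tail} with the
weights $(M_1/r^2,M_1,M_2,\dots)$ now gives
\[
 1-o(1)\le\norm F_*^2\le(1+o(1))
 \Bigl(M_1\abs{g_1}^2+\frac12\sum_{k\ge2}M_k\abs{g_k}^2\Bigr).
\]
As $\sum M_k\abs{g_k}^2=1$, this forces $\norm{g-g_1z}_*=o(1)$,
$\abs{g_1}\sim1/r$ and $\norm F_*\sim1$. The same lemma with the weights
$(0,M_1,M_2,\dots)$ gives $\norm{F-F_0}_*=o(1)$. Hence
$\norm{f-F_0}_*=o(1)$ and $\abs{F_0}\sim1$.

The density of $\mu$ is at least $r^{-2}/C$ on $\abs z\le3r$. By the mean value
inequality,
\[
 f=F_0+o(1),\qquad g=g_1z+o(1)\qquad\text{uniformly for $\abs z\le2r$}.
\]
Apply~\eqref{eq:boost} with $\lambda=g(0)/f(0)=o(1)$. These estimates remain true,
and now $g(0)=0$. By the maximum principle, $g(z)/z=g_1(1+o(1))$ for
$\abs z\le2r$. Therefore $B=zf/g$ is holomorphic in $\D$, and $\abs{B(0)}\sim r$.
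Since $\abs B\le\abs z$ on $\A_c$, we have $\abs B<1$ in $\D$ and $\abs B\le c$ for
$\abs z\le c$.

After multiplying $f$ by a unimodular constant, $a=B(0)>0$. Put
\[
 I=\frac{B-a}{1-aB},\qquad x=\frac g{z(1+aI)},
\]
and scale the pair so that $x(0)=1$. The map $B\mapsto I$ takes the disk
$\abs B\le c$ to a disk that is symmetric about the real axis and has rightmost
point $\eps$. So the pair is in normal form.

The estimates for $c$, $\eps$ and $b_1$ follow from $a\le c\le r$
and~\eqref{eq:cara}. Finally, for every $c\in(\kappa,r)$ some pair~\eqref{eq:wang}
is critical at $c$, so $\kappa\sim r$.
\end{proof}

\section{The quadratic form}\label{sec:form}

For a pair in normal form, $\abs g^2-\abs f^2=u_{a,I}\abs x^2$, where
\begin{equation}\label{eq:u}
 u_{a,I}=t-a^2-2a(1-t)\Real I-(1-a^2t)\abs I^2.
\end{equation}
We write $Q_{a,I}(x)=\int u_{a,I}\abs x^2\,d\mu$, so that
$Q_{a,z^n}(h(z^n))=J_{n,a}(h)$. In this section $a\sim r$, and $I$ is any
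holomorphic self-map of $\D$ with $I(0)=0$ and $\beta:=\abs{I'(0)}=o(1)$. The
Schwarz--Pick lemma gives $\abs I\le\abs z(\abs z+\beta)/(1+\beta\abs z)$, and hence
\begin{equation}\label{eq:pick}
 \abs I\le t+\beta\abs z,\qquad t-\abs I^2\ge(1-2\beta)\,t(1-t).
\end{equation}

\subsection{A spectral gap}

\begin{lemma}\label{lem:gap}
We have $u_{a,I}\ge0$ for $t\ge2r^2$. If $\xi$ is holomorphic in $\D$ and
$\xi(0)=0$, then
\[
 Q_{a,I}(\xi)\ge\frac13\int t(1-t)\abs\xi^2\,d\mu.
\]
\end{lemma}

\begin{proof}
Rewrite~\eqref{eq:u} as
\[
 u_{a,I}=(1-a^2t)(t-\abs I^2)-a^2(1-t^2)-2a(1-t)\Real I.
\]
By~\eqref{eq:pick} and $2a\abs z\le a^2+t$,
\[
 u_{a,I}\ge(1-t)\bigl((1-o(1))\,t-(1+o(1))\,r^2\bigr).
\]
This proves the first claim, and it gives
\[
 Q_{a,I}(\xi)\ge\sum_{k\ge1}\abs{\xi_k}^2
 \bigl((1-o(1))\Delta_{k+1}-(1+o(1))r^2\Delta_k\bigr).
\]
By~\eqref{eq:moments}, $r^2\Delta_k\le(\frac12+o(1))\Delta_{k+1}$ for $k\ge1$. Since
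$\int t(1-t)\abs\xi^2\,d\mu=\sum\abs{\xi_k}^2\Delta_{k+1}$, the lemma follows.
\end{proof}

\subsection{The ground state of a monomial}

\begin{lemma}\label{lem:ground}
Let $n\sim e/r$. There is a power series $X(w)=\sum X_jw^j$ with $X_0=1$ and
$0\le X_j\le2^{-j}$ such that
\[
 \int u_{a,z^n}\,X(z^n)\,\overline z^k\,d\mu=0\qquad\text{for all $k\ge1$}.
\]
In particular, $\abs{X(z^n)-1}\le\abs z^n$ in $\D$.
\end{lemma}

\begin{proof}
If $n$ does not divide $k$, the integral vanishes by symmetry. For $k=nj$, the
condition reads
\begin{equation}\label{eq:rec}
 U_jX_j=V_jX_{j-1}+V_{j+1}X_{j+1},\qquad j\ge1,
\end{equation}
by~\eqref{eq:jacobi}. For $k\ge n$, \eqref{eq:moments} gives
$\Delta_{k+1}\ge(e-o(1))r\Delta_k$. Therefore
\begin{align*}
 U_j&=(1-a^2)(m_{k+1}-m_{k+n})-a^2(\Delta_k+\Delta_{k+n})\\
 &\ge(1-a^2)\Delta_{k+1}-2a^2\Delta_k\ge\tfrac52V_j\ge\tfrac52V_{j+1}.
\end{align*}
Keep $X_0=1$ and iterate the map $X_j\mapsto(V_jX_{j-1}+V_{j+1}X_{j+1})/U_j$,
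starting from $X_j=0$ for $j\ge1$. The iterates increase, and they satisfy
$X_j\le2^{-j}$ because $\frac25(2+\frac12)=1$. Their limit solves~\eqref{eq:rec}.
\end{proof}

\subsection{Perturbation}

The next lemma removes the unknown function $x$ by completing a square, as in the
Temple--Kato bounds for eigenvalues. For $k\ge1$ put
\[
 \lambda_k=\int t^k\,\frac{r^2/t+t+\beta^2}{1-t}\,d\mu.
\]
This sequence is decreasing, and~\eqref{eq:moments} gives
\begin{equation}\label{eq:lambda}
 \lambda_k\le Cm_k\Bigl(\frac1k+\frac ks+\beta^2\Bigr),\qquad1\le k\le s.
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $(I_*,x_*)$ be either $(0,1)$, or $(z^n,X(z^n))$ as in Lemma~\ref{lem:ground}.
Put $E=I-I_*=\sum E_kz^k$. For every holomorphic $x$ with $x(0)=1$,
\[
 Q_{a,I}(x)\ge Q_{a,I}(x_*)-C\sum_{k\ge1}\lambda_k\abs{E_k}^2
 +\frac16\int t(1-t)\abs{x-x_*}^2\,d\mu.
\]
\end{lemma}

\begin{proof}
We may assume that $Q_{a,I}(x)<\infty$. Put $\xi=x-x_*$. Since $\abs{x_*}\le2$ and
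$u_{a,I}\ge0$ outside a compact set, $Q_{a,I}(\xi)<\infty$. By Lemma~\ref{lem:gap}
and the Cauchy--Schwarz inequality, $\xi\in L^1(\mu)$. The dilations of $\xi$
converge to $\xi$ in $L^1(\mu)$, so $\int u_{a,I_*}x_*\overline\xi\,d\mu=0$. Hence
\[
 Q_{a,I}(x)=Q_{a,I}(x_*)+2\Real\int(u_{a,I}-u_{a,I_*})\,x_*\overline\xi\,d\mu
 +Q_{a,I}(\xi).
\]
The modulus of the middle term is at most
\[
 \frac16\int t(1-t)\abs\xi^2\,d\mu
 +24\int\frac{\abs{u_{a,I}-u_{a,I_*}}^2}{t(1-t)}\,d\mu.
\]
By~\eqref{eq:u} and~\eqref{eq:pick},
$\abs{u_{a,I}-u_{a,I_*}}\le\abs E\,(2a+2t+\beta\abs z)$, so the last integral is at
most $C\sum\lambda_k\abs{E_k}^2$. Now apply Lemma~\ref{lem:gap}.
\end{proof}

\section{The dominant coefficient}\label{sec:locate}

In this section and the next, $c=\kappa$. We fix a pair that is critical at $c$,
and put it in the normal form given by Proposition~\ref{prop:pole}. We write
\[
 p_k=\abs{b_k}^2,\qquad D=m_1-c^2>0.
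\]
Note that $\sum p_k\le1$. By~\eqref{eq:moments} and $c\le r$, the numbers
$m_kc^{-2k}$, $k\ge1$, grow by a factor of at least $3/2$ at each step. Hence
\begin{equation}\label{eq:geometric}
 \sum_{k=1}^jm_kc^{-2k}\le3m_jc^{-2j}.
\end{equation}

\begin{proposition}\label{prop:locate}
There is an integer $n\sim e/r$ such that $\abs{b_n}\sim1$, $\eps\sim c^n$ and
\[
 (2-o(1))\,c^{n+1}\le m_n\le Cc^{n+1}.
\]
Moreover, $\log D\sim(e/r)\log r$.
\end{proposition}

\begin{proof}
The sequence $\varrho_k=m_k/c^{k+1}$ is log-convex, with $\varrho_1\sim1$ and
$\varrho_2\sim2r$. If $k\sim\vartheta/r$ for a fixed $\vartheta>0$, then
$\varrho_k^{1/k}\to\vartheta/e$ by Stirling's formula. So, for each $\vartheta<e$,
\begin{equation}\label{eq:small}
 \varrho_k=o(1)\qquad\text{uniformly for $2\le k\le\vartheta/r$},
\end{equation}
and the first index $N\ge2$ with $\varrho_N\ge3$ satisfies $N\sim e/r$. For
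$k\sim e/r$ we have $\varrho_{k+1}/\varrho_k\to e$. Thus $\varrho_k\le C$ for
$1\le k\le N+1$. By~\eqref{eq:upper} with $k=N$,
\begin{equation}\label{eq:D}
 D\ge\tfrac12c^{N+1}.
\end{equation}

We have
\[
 Q_{a,I}(1)=m_1-a^2-\sum_kp_k(m_k-a^2m_{k+1}),\qquad c^2-a^2=(2+o(1))\,c\eps.
\]
Since $Q_{a,I}(x)\le0$, Lemma~\ref{lem:perturb} with $I_*=0$ gives
\begin{equation}\label{eq:gain}
 D+(2+o(1))\,c\eps\le\sum_{k\ge1}p_kw_k,\qquad w_k=m_k+C\lambda_k.
\end{equation}
The sequence $w_k$ decreases. By~\eqref{eq:lambda}, $w_k\le Cm_k$ for $k\le N+1$,
and $w_k\sim m_k$ for $k\sim e/r$. Using~\eqref{eq:cara} and~\eqref{eq:geometric},
we obtain for $1\le j\le N$
\begin{equation}\label{eq:split}
 \sum_{k\le j}p_kw_k\le C\eps^2c^{1-j},\qquad
 \sum_{k>j}p_kw_k\le w_{j+1}\le Cc^{j+2}.
\end{equation}
For $j=N$, this together with~\eqref{eq:D} and~\eqref{eq:gain} gives
$\eps\ge c^N/C$. As $\eps=o(c)$, there is an integer $n$ with $1\le n\le N$ and
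\[
 c^{n+1/2}<\eps\le c^{n-1/2}.
\]
By~\eqref{eq:split}, the terms with $k\ne n$ contribute at most $Cc^{3/2}\eps$
to~\eqref{eq:gain}. The remaining term satisfies
\[
 p_nm_n\le2\abs{b_n}\varrho_n\,c\eps
\]
by~\eqref{eq:cara}. Hence $\abs{b_n}\varrho_n\ge1/C$. This excludes $n=1$, because
$b_1=o(1)$, and then~\eqref{eq:small} shows that $n\sim e/r$. So $w_n\sim m_n$, and
since $p_nm_n\le Cc\eps$, \eqref{eq:gain} becomes
\begin{equation}\label{eq:single}
 D+(2+o(1))\,c\eps\le p_nm_n.
\end{equation}
On the other hand, \eqref{eq:upper} gives $p_nm_n\le D+2p_nc^{n+1}+o(c\eps)$.
Therefore
\[
 \eps\le(1+o(1))\,p_nc^n.
\]

Now average~\eqref{eq:constraint} over the $n$ points of $\abs z=c$ at which
$b_nz^n>0$. Only the powers divisible by $n$ survive, so
\[
 \abs{b_n}c^n\le\eps+2c^{2n}=(1+o(1))\,\eps.
\]
The last two displays give $\abs{b_n}\sim1$ and $\eps\sim c^n$. The lower bound for
$m_n$ follows from~\eqref{eq:single}, and the upper bound from $\varrho_n\le C$.
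Finally, $\frac12c^{N+1}\le D\le m_n\le Cc^{n+1}$.
\end{proof}

\section{Rigidity of the symmetric pairs}\label{sec:rigid}

Let $n$ be as in Proposition~\ref{prop:locate}. After a rotation, $b:=b_n>0$. Put
\[
 \delta=1-b^2=o(1).
\]
Then $\sum_{k\ne n}p_k\le\delta$. The coefficients with index divisible by $n$ are
smaller still. Indeed, $\sum_jb_{jn}z^{jn}$ is an average of rotations of $I$, so it
equals $z^nH(z^n)$ with $\abs H\le1$ and $H(0)=b$. F.~Wiener's inequality
$\abs{H_j}\le1-\abs{H_0}^2$, $j\ge1$, gives
\begin{equation}\label{eq:wiener}
 \abs{b_{jn}}\le\delta,\qquad j\ge2.
\end{equation}

\subsection{The constraint near the roots of unity}

The function $T(\theta)=\eps-\Real I(ce^{i\theta})$ is non-negative
by~\eqref{eq:constraint}. Let
\[
 S=\frac1n\sum_{l=0}^{n-1}T(2\pi l/n)\ge0.
\]
By~\eqref{eq:wiener}, $S=\eps-bc^n+O(\delta c^{2n})$. Hence $S=o(c^n)$ and
\begin{equation}\label{eq:S}
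 \eps-c^n=S-(\tfrac12+o(1))\,\delta c^n.
\end{equation}

We show that $S$ also controls the coefficients below $n$. This is a stable form of
the equality case in Fej\'er's bound for the top coefficient of a non-negative
trigonometric polynomial.

\begin{lemma}\label{lem:low}
We have
\[
 R:=\sum_{k<n}p_km_k\le Cc^2S+C\delta c^{n+4}.
\]
\end{lemma}

\begin{proof}
For $0\le k<n$ and real $\tau$, put $\theta_l=(\tau+2\pi l)/n$ and
\[
 T_k(\tau)=\frac1n\sum_{l=0}^{n-1}T(\theta_l)e^{-ik\theta_l}
 =\sum_{j\in\Z}\widehat T(k+jn)\,e^{ij\tau}.
\]
Since $T\ge0$, we have $\abs{T_k(\tau)}\le T_0(\tau)$. By~\eqref{eq:wiener},
\[
 T_0(\tau)=\eps-bc^n\cos\tau+O(\delta c^{2n})\le S+c^n\tau^2+C\delta c^{2n}.
\]
Let $1\le k<n$. For $m\ne0$ we have
$\abs{\widehat T(m)}=\frac12\abs{b_{\abs m}}c^{\abs m}$. If $j\ne0,-1$, then
$\abs{k+jn}>n$, and the corresponding coefficient of $I$ has modulus at most
$\sqrt\delta$. Therefore
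\[
 T_k(\tau)-T_k(0)=\widehat T(k-n)\,(e^{-i\tau}-1)
 +O\bigl(\abs\tau\sqrt\delta\,c^{n+1}\bigr).
\]
The left-hand side has modulus at most $T_0(\tau)+T_0(0)$. So, for $0<\tau\le1$,
\[
 \abs{b_{n-k}}c^{n-k}\le C\Bigl(\frac{S+\delta c^{2n}}\tau+c^n\tau
 +\sqrt\delta\,c^{n+1}\Bigr).
\]
Choose $\tau^2=(S+\delta c^{2n})/c^n=o(1)$, or let $\tau\to0$ if this number is
zero. We get
\[
 p_kc^{2k}\le C\bigl(c^nS+\delta c^{2n+2}\bigr),\qquad1\le k<n.
\]
Since $m_{n-1}\le Cc^n$, \eqref{eq:geometric} gives
$\sum_{k<n}m_kc^{-2k}\le Cc^{2-n}$, and the lemma follows.
\end{proof}

\subsection{The exact inequality}

\begin{proposition}\label{prop:rigid}
The pair is of the form~\eqref{eq:wang}, with $\kappa_n=\kappa$, $a=a_n$ and $h=X$,
where $X$ is given by Lemma~\ref{lem:ground}. Moreover, $Q(f,g)=0$.
\end{proposition}

\begin{proof}
Put $x_*=X(z^n)$ and $E=I-z^n$. We have $\abs{E_n}\le\delta$ and
$\sum_{k>n}\abs{E_k}^2\le\delta$. Also $m_{n+1}=o(m_n)$, and $\lambda_n=o(m_n)$
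by~\eqref{eq:lambda}. Thus
\begin{equation}\label{eq:E}
 \norm E^2+\sum_k\lambda_k\abs{E_k}^2\le CR+o(\delta m_n).
\end{equation}

We first replace $I$ by $z^n$. By~\eqref{eq:u},
\[
 u_{a,I}-u_{a,z^n}=-2a(1-t)\Real E-2(1-a^2t)\Real(\overline z^nE)
 -(1-a^2t)\abs E^2.
\]
Integrate this against $\abs{x_*}^2\,d\mu$. The last term contributes at least
$-4\norm E^2$. The functions $x_*$ and $z^n$ are invariant under rotation by
$2\pi/n$, so in the two linear terms $E$ may be replaced by
$E^\circ=\sum_jE_{jn}z^{jn}$. By~\eqref{eq:wiener} and~\eqref{eq:moments},
\[
 \norm{E^\circ}^2\le\delta^2\sum_{k\ge n}m_k\le C\delta^2m_n.
\]
Since $\bigl|\abs{x_*}^2-1\bigr|\le3\abs z^n$, replacing $\abs{x_*}^2$ by $1$ in the
linear terms causes an error of at most
\[
 C\norm{E^\circ}\bigl(a\sqrt{m_n}+\sqrt{m_{2n}}\bigr)=o(\delta m_n).
\]
After this replacement the first linear term integrates to $0$, and the second to
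\[
 2(1-b)(m_n-a^2m_{n+1})=(1+o(1))\,\delta m_n.
\]
Together with~\eqref{eq:E} and Lemma~\ref{lem:perturb}, this yields
\begin{equation}\label{eq:step1}
 Q_{a,I}(x)\ge J_{n,a}(X)+(1-o(1))\,\delta m_n-CR+Y,
\end{equation}
where $Y=\frac16\int t(1-t)\abs{x-x_*}^2\,d\mu$.

Next we replace $a$ by $a^\circ=\varphi_n(c)$. Since $a=(c-\eps)/(1-c\eps)$,
\[
 a^\circ-a=\frac{(1-c^2)(\eps-c^n)}{(1-c^{n+1})(1-c\eps)}=(1+o(1))(\eps-c^n).
\]
By~\eqref{eq:u},
\[
 J_{n,a}(X)-J_{n,a^\circ}(X)=(a^\circ-a)\int
 \bigl[(a+a^\circ)(1-t^{n+1})+2(1-t)\Real z^n\bigr]\abs{x_*}^2\,d\mu.
\]
The integral equals $(2+o(1))c$, because $\int\abs z^n\,d\mu\le m_2=o(c)$.
So~\eqref{eq:S} gives
\begin{equation}\label{eq:step2}
 J_{n,a}(X)=J_{n,a^\circ}(X)+(2+o(1))\,cS-(1+o(1))\,\delta c^{n+1}.
\end{equation}

Insert~\eqref{eq:step2} in~\eqref{eq:step1}, and use Lemma~\ref{lem:low} and the
bound $m_n\ge(2-o(1))c^{n+1}$. For large $\alpha$ we obtain
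\begin{equation}\label{eq:exact}
 0\ge Q_{a,I}(x)\ge J_{n,a^\circ}(X)+cS+\tfrac12\delta c^{n+1}+Y.
\end{equation}
Since $c\le\kappa_n$, we have $a^\circ\le a_n$ and $J_{n,a^\circ}(X)\ge0$. All four
terms on the right are therefore non-negative, so they all vanish, and so does
$Q_{a,I}(x)$. From $\delta=0$ we get $I=z^n$. Then $S=0$ gives $\eps=c^n$, that is,
$a=a^\circ$, and $Y=0$ gives $x=x_*$. Finally, $J_{n,a^\circ}(X)=0$ and
Lemma~\ref{lem:wang}(a) show that $a^\circ=a_n$. Hence $\kappa_n=c$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:extremal}]
Let $f,g\in A^2_\alpha$ satisfy~\eqref{eq:dom} with $c=\kappa$. If they are linearly
dependent, then $f=\lambda g$ with $\abs\lambda\le1$, and the assertions are clear.
Otherwise, either $\norm f<\norm g$ or the pair is critical at $\kappa$. In the
second case, Propositions~\ref{prop:pole} and~\ref{prop:rigid} show that
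$\norm f=\norm g$ and that the pair is equivalent to one of those in
Theorem~\ref{thm:extremal}. Thus $\kappa$ is admissible, and $K_\alpha=\kappa$ by
Lemma~\ref{lem:wang}(b). Conversely, the pairs listed in
Theorem~\ref{thm:extremal} have equal norms by the definition of $J_{n,a}$.

It remains to find a pair that is critical at $\kappa$. This will show that the
infimum defining $\kappa$ is attained, and the asymptotic formulas then follow from
Proposition~\ref{prop:locate}. Fix $\alpha$, and let $c_j\in(\kappa,r)$ decrease to
$\kappa$. Choose $n_j$ with $\kappa_{n_j}<c_j$, and put $I_j=z^{n_j}$ and
$a^{(j)}=\varphi_{n_j}(c_j)$, so that $\kappa-\kappa^3\le a^{(j)}\le r$. There are
polynomials $x_j$ with $Q_{a^{(j)},I_j}(x_j)<0$. By Lemma~\ref{lem:gap},
$x_j(0)\ne0$, and we normalize $x_j(0)=1$.

By Lemma~\ref{lem:perturb} with $I_*=0$, the integrals
$\int t(1-t)\abs{x_j-1}^2\,d\mu$ are bounded. Along a subsequence, $a^{(j)}$
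converges, and $I_j$ and $x_j$ converge locally uniformly. The limit pair
satisfies~\eqref{eq:dom} with $c=\kappa$. It is linearly independent, since
$f(0)\ne0$, $g(0)=0$ and $g'(0)=1$. Uniform convergence on $\abs z\le r$ and Fatou's
lemma on $\A_r$ give $Q(f,g)\le0$. So the limit pair is critical at $\kappa$.
\end{proof}

\begin{remark}\label{rem:final}
(a) The kernel inequalities of \cite[Theorem~1.2]{Wi3} state that
$\sum_kd_kq^k/(q^k+\sigma)\ge0$ for all $\sigma>0$, where $q=c^2$ and
$d_k=\abs{g_k}^2-\abs{f_k}^2$. The sequence $d=(-q,1+q,-1,0,\dots)$ satisfies them,
since the sum equals
\[
 \frac{q\sigma(1-q)^2(1+q)}{(1+\sigma)(q+\sigma)(q^2+\sigma)}.
\]
But $\sum d_km_k<0$ as soon as $q>1/(\alpha+3)$. So these inequalities alone cannot
establish any radius above $(\alpha+3)^{-1/2}$, which is smaller than $K_\alpha$
for large $\alpha$.

(b) Large $\alpha$ is used in two ways. It makes the annulus wide, which gives
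Proposition~\ref{prop:pole}. It also makes $m_{n+1}/m_n$ small at the optimal
degree, which isolates one coefficient of $I$. For $\alpha=0$ neither holds, and
Table~\ref{tab:wang} shows that several degrees are nearly optimal.
\end{remark}

\section{The unweighted space}\label{sec:classical}

In this section $\alpha=0$, so that $m_k=1/(k+1)$.

\subsection{An identity}

For $0<a<1/\sqrt2$, define the real number $\nu>2$ by
\[
 a^2=\frac{\nu-2}{2\nu-2},\qquad\text{that is,}\qquad
 \frac1\nu=1-\frac1{2(1-a^2)},
\]
and put $v=2a/(\nu-2)$. Comparing the coefficients of $\abs x^2$,
$\Real x\overline y$ and $\abs y^2$ shows that, for $x,y\in\C$ and $k\ge1$,
\begin{multline}\label{eq:identity}
 \frac{\abs{x+ay}^2}{k+2}-\frac{\abs{ax+y}^2}{k+1}
 =(1-a^2)\Bigl(\frac{\abs x^2}{k+\nu}-\frac{\abs y^2}k\Bigr)\\
 +\frac{\nu-2}2\cdot\frac{\abs{kx-v(k+\nu)y}^2}{k(k+1)(k+2)(k+\nu)}.
\end{multline}
For $k=0$ and $y=0$, the left-hand side equals $(1-a^2)\abs x^2/\nu$.

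Let $I$ be a holomorphic self-map of $\D$ with $I(0)=0$, and let $x\in A^2_0$.
Apply~\eqref{eq:identity} to the Taylor coefficients of $x$ and $y=Ix$, and sum over
$k$. This gives
\begin{equation}\label{eq:classical}
 Q_{a,I}(x)\ge(1-a^2)\int_\D\bigl(t^\nu-\abs I^2\bigr)\abs x^2\,\frac{dA}t.
\end{equation}
By continuity, this also holds for $a=0$ and $\nu=2$.

For $I=z^n$, the right-hand side is non-negative when $\nu\le n$. Hence
$a_n^2\ge(n-2)/(2n-2)$. In particular $a_3\ge1/2$, and so $\kappa_3=1$. If
$\nu=n\ge4$, then $v<1$, and all the squares in the last term
of~\eqref{eq:identity} vanish for $x=(1-vz^n)^{-2}$. By Lemma~\ref{lem:wang}(a),
\[
 a_n=\sqrt{\frac{n-2}{2n-2}},\qquad n\ge4.
\]
The equation $\varphi_{10}(c)=a_{10}=2/3$ is $2c^{11}-3c^{10}+3c-2=0$, so
$\kappa_{10}=c_*$. This recovers the bound of~\cite{Wa08}. For $n\ne10$ we have
$\varphi_n(c_*)<a_n$. This follows from Table~\ref{tab:wang} for $4\le n\le13$, and
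from $a_n^2\ge6/13>c_*^2$ for $n\ge14$. Thus $\min_n\kappa_n=c_*$, which is the first
assertion of Theorem~\ref{thm:classical}.

\begin{table}[ht]
\centering\footnotesize
\caption{The numbers $\varphi_n(c_*)$ and $a_n$ for $\alpha=0$, rounded to four
decimals.}
\label{tab:wang}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}lcccccccccc@{}}
\toprule
$n$ & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13\\
\midrule
$\varphi_n(c_*)$ & .5447 & .5922 & .6218 & .6407 & .6530 & .6612 & .6667 & .6703 & .6728 & .6744\\
$a_n$ & .5774 & .6124 & .6325 & .6455 & .6547 & .6614 & .6667 & .6708 & .6742 & .6770\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Pairs with Wang's symmetry}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:classical}]
Put $c=c_*$, $w=z^n$ and $\rho=c^n$. Then $\rho<0.0206$ and $n\rho<0.21$. We may
assume that $g\not\equiv0$.

\emph{Case 1: $\psi$ has no zero in $\abs w\le\rho$.} Then $zf/g$ is a holomorphic
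function of $w\in\D$. As in the proof of Proposition~\ref{prop:pole}, we may write
$f=(a+I)x$ and $g=z(1+aI)x$, where $0\le a\le c$ and~\eqref{eq:constraint} holds.
Here $I=wH(w)$ with $\abs H\le1$, and after a rotation $b=H(0)\ge0$. If $\nu\le n$,
the claim follows from~\eqref{eq:classical}. So let $\nu>n$. Then
$a>a_n\ge a^\circ:=\varphi_n(c)$.

By~\eqref{eq:constraint} and the Schwarz--Pick lemma,
$\eps\ge\rho\Real H(\rho)\ge\rho(b-\rho)/(1-b\rho)$. Hence
\[
 \frac{(1-c^2)(a-a^\circ)}{(1-ac)(1-a^\circ c)}=\rho-\eps\le1.05\,\rho\,(1-b).
\]
Since $a^\circ<a\le c$, it follows that
\begin{equation}\label{eq:nu}
 \frac1n-\frac1\nu\le\frac{a^2-(a^\circ)^2}{2(1-a^2)(1-(a^\circ)^2)}
 \le\frac{c\,(\rho-\eps)}{1-c^2}\le1.33\,\rho\,(1-b)\le\frac{1-b}{3n}.
\end{equation}
The Schwarz--Pick lemma also gives $\abs I\le\Phi:=\abs w(b+\abs w)/(1+b\abs w)$, and
$\Phi^2\le\abs w^2\bigl(1-(1-b)(1-\abs w)\bigr)$. With $\abs w=t^{n/2}$
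and~\eqref{eq:nu}, this yields
\[
 \int_0^1\Phi^2\,\frac{dt}t\le\frac1n-\frac{1-b}{3n}\le\frac1\nu
 =\int_0^1t^\nu\,\frac{dt}t.
\]
The function $\Phi$ is the maximum modulus of a Blaschke product. By the three
circles theorem, $\log(\Phi^2/t^\nu)$ is a convex function of $\log t$, and it
vanishes at $t=1$. So $t^\nu-\Phi^2$ changes sign at most once, from negative to
positive. The circular means of $\abs x^2$ increase with $t$. Hence the integral
in~\eqref{eq:classical} is non-negative.

\emph{Case 2: $\psi$ has a zero in $\abs w\le\rho$.} Put
\[
 \Sigma=\sum_{j\ge1}\abs{\psi_j}^2(3/4)^{nj},\qquad\chi=(4c^2/3)^n<0.0075.
\]
Then $\sum_{j\ge1}\abs{\psi_j}^2\rho^{2j}\le\chi\Sigma$. The zero of $\psi$ and the
Cauchy--Schwarz inequality give $\abs{\psi_0}^2\le\chi\Sigma/(1-\chi)$. On each
smaller circle, the mean of $\abs f^2$ is at most the mean of $\abs g^2$ on
$\abs z=c$. Therefore
\[
 \int_{\abs z<c}\bigl(\abs g^2-\abs f^2\bigr)\,dA
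 \ge-c^4\Bigl(\frac{\abs{\psi_0}^2}2+\sum_{j\ge1}\abs{\psi_j}^2\rho^{2j}\Bigr)
 \ge-0.0024\,\Sigma.
\]

The quotient $\omega=f/g$ maps $\A_c$ into $\D$, and
$\omega(\zeta z)=\overline\zeta\omega(z)$ for $\zeta=e^{2\pi i/n}$. With
$L=\log(1/c)>0.388$, the hyperbolic metric of $\A_c$ of curvature $-4$ has density
\[
 \frac\pi{2L\abs z\sin(\pi L^{-1}\log(1/\abs z))}.
\]
So, for $c\le t\le\sqrt c$, the points $z$ and $\zeta z$ are at distance at most
$\sqrt2\,\pi^2/(nL)<36/n$. Since $\omega$ does not increase this distance,
\[
 \frac{\abs\omega}{1-\abs\omega^2}\le\frac{\sinh(36/n)}{2\sin(\pi/n)}
 \le\frac{\sinh3.6}{2\sin(\pi/10)}<30,
\]
and hence $1-\abs\omega^2\ge1/31$ for these $t$. The interval $[c,\sqrt c]$ has
length greater than $0.145$ and midpoint greater than $3/4$. By Jensen's inequality,
\[
 \int_{\A_c}\bigl(\abs g^2-\abs f^2\bigr)\,dA
 \ge\frac1{31}\sum_{j\ge1}\abs{\psi_j}^2\int_c^{\sqrt c}t^{nj+1}\,dt
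 \ge0.0035\,\Sigma.
\]
Adding the two estimates gives $\norm f\le\norm g$.
\end{proof}

\section*{Declarations}

\subsection*{Tool and computational resource disclosure}
This paper was written by Claude (Anthropic). No proof relies on a computer. The
decimal values in Section~\ref{sec:classical} can be checked with a pocket
calculator.

\begin{thebibliography}{99}

\bibitem{CS} P.~Chakraborty and A.~Solynin, \emph{Korenblum-type extremal problems
in Bergman spaces}, arXiv:1507.06356.

\bibitem{ELV} I.~Efraimidis, A.~Llinares and D.~Vukoti\'c, \emph{Korenblum's
principle for Bergman spaces with radial weights}, arXiv:2307.14699.

\bibitem{Ha} W.~K. Hayman, \emph{On a conjecture of Korenblum}, Analysis (Munich)
\textbf{19} (1999), 195--205.

\bibitem{Hi} A.~Hinkkanen, \emph{On a maximum principle in Bergman space}, J. Anal.
Math. \textbf{79} (1999), 335--344.

\bibitem{Ka} B.~Karapetrovi\'c, \emph{Korenblum maximum principle in mixed norm
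spaces}, Arch. Math. (Basel), 2022.

\bibitem{Ko} B.~Korenblum, \emph{A maximum principle for the Bergman space}, Publ.
Mat. \textbf{35} (1991), 479--486.

\bibitem{Sc} A.~Schuster, \emph{The maximum principle for the Bergman space and the
M\"obius pseudodistance for the annulus}, Proc. Amer. Math. Soc. \textbf{134}
(2006), 3525--3530.

\bibitem{Wa04} C.~Wang, \emph{Refining the constant in a maximum principle for the
Bergman space}, Proc. Amer. Math. Soc. \textbf{132} (2004), 853--855.

\bibitem{Wa08} C.~Wang, \emph{Domination in the Bergman space and Korenblum's
constant}, Integral Equations Operator Theory \textbf{61} (2008), 423--432.

\bibitem{Wa25} C.~Wang, \emph{A lower bound on Korenblum's constant}, Proc. Amer.
Math. Soc. \textbf{153} (2025), 1209--1214.

\bibitem{WL} J.~Wee and H.~K. Le, \emph{Korenblum constants for some function
spaces}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1175--1185.

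\bibitem{Wi1} F.~Wikstr\"om, \emph{Moment duality and an improved lower bound for
Korenblum's constant}, arXiv:2607.17748.

\bibitem{Wi2} F.~Wikstr\"om, \emph{The sharp radius in Korenblum's maximum principle
for the Fock space}, arXiv:2609.39622.

\bibitem{Wi3} F.~Wikstr\"om, \emph{Contractive multipliers on annular Hardy spaces
and Korenblum's constant}, arXiv:2611.39110.

\end{thebibliography}
\end{document}
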